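# Exact conditions for the tail asymptotics of the random sign Lindley recursion, and a conjecture of Foss and Korshunov

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W\stackrel d=(X+YW)^+$, where $\mathbb P(Y=1)=p=1-\mathbb P(Y=-1)$. Vlasiou and Palmowski gave sufficient conditions for three types of tail behaviour of $W$. We give necessary and sufficient conditions, with no regularity assumption on $X$. For $0<p\le1$, the ratio $\mathbb P(W>x)/\mathbb P(X>x)$ has a finite limit if and only if the law of $X$ is in $\mathcal S(\gamma)$ and $p\,\mathbb Ee^{\gamma X}<1$ for some $\gamma\ge0$. The main step is a converse theorem for convolution tails. It also proves a 2007 conjecture of Foss and Korshunov: if $\overline{F*F}/\overline F$ has a finite limit, then $F$ is convolution equivalent.

## 1. Introduction

Let $X$ have law $F$ on $\mathbb R$, with $\mathbb P(X>0)>0$. Write
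$$f(x)=\overline F(x)=\mathbb P(X>x),\qquad \varphi(s)=\mathbb Ee^{sX}.$$
Let $W$ be any solution of
$$W\stackrel d=(X+YW)^+,\tag{1}$$
where $X,Y,W$ on the right are independent. Except in Theorem 4, $\mathbb P(Y=1)=p=1-\mathbb P(Y=-1)$.

Let $\mathbb T_F$ be the closed subgroup of $\mathbb R$ generated by the support of $F$. Thus $\mathbb T_F=\mathbb R$ ($F$ is non-arithmetic) or $\mathbb T_F=d\mathbb Z$. For $F$ unbounded above and $\gamma\in[0,\infty]$, write $F\in\mathcal L(\gamma)$ if
$$f(x+y)/f(x)\to e^{-\gamma y}\quad(x\to\infty)\qquad\text{for every positive }y\in\mathbb T_F .$$
For $\gamma<\infty$, write $F\in\mathcal S(\gamma)$ if in addition $\varphi(\gamma)<\infty$ and $\overline{F*F}\sim2\varphi(\gamma)f$. Restricting $y$ to $\mathbb T_F$ is the usual convention for arithmetic laws. The class $\mathcal S(0)$ is the subexponential class.

### Previous results

For $p<1$, Vlasiou and Palmowski [11] proved the following.

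- If $F\in\mathcal S(0)$, then $\mathbb P(W>x)\sim f(x)/(1-p)$.
- If $F$ is non-lattice, $F\in\mathcal S(\gamma)$ with $\gamma>0$, and $p\varphi(\gamma)<1$, then $\mathbb P(W>x)\sim C_\gamma f(x)$.
- If $F$ is non-lattice, $p\varphi(\kappa)=1$ and $\mathbb EXe^{\kappa X}<\infty$, then $\mathbb P(W>x)\sim Ce^{-\kappa x}$.

For $p=0$, Vlasiou [10] proved tail equivalence of $W$ and $X$ for long, exponential-type and rapidly decreasing tails. Later work includes transform solutions for other multipliers $Y$ [2] and implicit renewal theorems under further sufficient conditions [8]. I know of no converse results for $p<1$.

For $p=1$, the asymptotics under $\mathcal S(\gamma)$ are classical; see [1]. There are converse results by Korshunov [9] and Watanabe [12]. As far as I know, their converses in the intermediate case assume regularity of the tail in advance.

The obstacle to removing such assumptions already appears for a sum of two variables. Foss and Korshunov proved the following, which we shall use.

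**Theorem FK** ([6, Theorem 3]). *Let $F$ be an unbounded law on $[0,\infty)$, and let $\hat\gamma=\sup\{s:\varphi(s)<\infty\}$. If $\overline{F*F}(x)/f(x)\to c$, then $c=2\varphi(\hat\gamma)$.*

They conjectured that $c<\infty$ forces $F\in\mathcal S(\hat\gamma)$ [6, Conjecture 1]. They proved this under the extra hypothesis $\liminf f(x-y)/f(x)\ge e^{\hat\gamma y}$ for all $y>0$ [6, Theorem 7], which is automatic when $\hat\gamma=0$. Denisov, Foss and Korshunov [4] extended Theorem FK to random sums of non-negative variables. I know of no earlier resolution of the conjecture for $\hat\gamma>0$.

### New results

**Theorem 1.** *Let $F$ be any law on $\mathbb R$ that is unbounded above.*

*(a) Let $0<p\le1$. Then $\mathbb P(W>x)/f(x)$ has a finite limit if and only if $F\in\mathcal S(\gamma)$ and $p\varphi(\gamma)<1$ for some $\gamma\ge0$. The limit is*
$$\frac{\mathbb Ee^{\gamma YW}}{1-p\varphi(\gamma)}.$$

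*(b) Let $p=0$. Then the ratio converges if and only if the law of $X^+$ is in $\mathcal L(\gamma)$ for some $\gamma\in[0,\infty]$. The limit is $\mathbb Ee^{-\gamma W}$, read as $\mathbb P(W=0)$ when $\gamma=\infty$.*

The main novelty is the "only if" direction. For part (a) it comes from the next theorem.

**Theorem 2.** *Let $F,G$ be laws on $\mathbb R$, with $F$ unbounded above. Suppose that*
$$\overline G(x)/f(x)\to c\in(0,\infty),\qquad \overline{F*G}(x)/f(x)\to b<\infty .$$
*Then $F\in\mathcal S(\gamma)$ for some $\gamma\ge0$, and $b=\int e^{\gamma u}G(du)+c\,\varphi(\gamma)$.*

Taking $G=F$ proves the Foss–Korshunov conjecture and extends it to laws on the whole line. For arithmetic laws the conjecture must be read with the convention above, as the example $\mathbb P(X=k)\propto k^{-2}e^{-\gamma k}$, $k\ge1$, shows.

Two complements follow. The first is elementary and completes the three cases of [11].

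**Theorem 3.** *Let $0<p\le1$ and $\kappa>0$. Then $e^{\kappa x}\mathbb P(W>x)$ has a limit $C\in(0,\infty)$ if and only if $F$ is non-arithmetic, $p\varphi(\kappa)=1$ and $\mathbb EXe^{\kappa X}<\infty$. In that case*
$$C=\frac{(1-p)\varphi(\kappa)\,\mathbb Ee^{-\kappa W}+\mathbb E\big(1-e^{\kappa(X+YW)}\big)^+}{\kappa\, p\,\mathbb EXe^{\kappa X}}.$$

The factor $p$ in the denominator is missing from the constant in the arXiv version of [11].

**Theorem 4.** *Let $F$ be non-arithmetic and unbounded above. Let $Y\le1$ have any law with $p=\mathbb P(Y=1)>0$. Suppose that $\mathbb P(0<Y<1)=0$, or that $\varphi(s)<\infty$ for some $s>0$. Then the statement of Theorem 1(a) holds.*

### Method

The proof of Theorem 2 has two main steps. First, every limit of normalised translates of $f$ is a mixture of exponentials. Studying such limits is a standard device in Mercerian theory [5], and the extreme point argument we use is that of Choquet and Deny [3].

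Second, only one exponent can occur. Otherwise $e^{\eta x}f(x)$ would, for some $\eta$, tend to zero while rising by arbitrarily large factors. Consider a record rise, from a point $m$ to a point $n$. Each significant way for two large summands to exceed $n$ gives two almost disjoint ways to exceed $m$, because either summand can be moved back by $n-m$. This factor 2 contradicts the existence of the limit.

## 2. Cones of monotone functions

Let $\mathbb T$ be $\mathbb R$ or $\mathbb Z$, with Lebesgue or counting measure. We work in the Fréchet space $L^1_{\rm loc}(\mathbb T)$.

Fix $\Lambda\ge1$. Let $\mathcal M$ be the cone of non-negative, non-increasing functions $g$ on $\mathbb T$ with $g(y-1)\le\Lambda g(y)$ for all $y$. Put $\ell(g)=\int_{(-1,0]}g$. On $\mathcal M$,
$$g(0)\le\ell(g)\le\Lambda g(0),\qquad g(y)\le\Lambda^{|y|+1}\ell(g).$$
By Helly's theorem, every sequence in $\mathcal M$ on which $\ell$ is bounded has a subsequence converging to an element of $\mathcal M$, both pointwise and in $L^1_{\rm loc}$. In particular, $\mathcal M$ is closed.

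Let $\nu$ be a finite measure whose support generates $\mathbb T$ as a closed group. Put
$$T_Ig(y)=\int_I g(y-u)\,\nu(du),\qquad e_\theta(y)=e^{-\theta y}.$$
For bounded $I$, the operator $T_I$ is continuous on $L^1_{\rm loc}$.

**Lemma 5.** *Let $\mathcal C\subset\mathcal M$ be a closed, convex, translation-invariant cone. Suppose that $g-T_Ig\in\mathcal C$ for all $g\in\mathcal C$ and all bounded intervals $I$. Then every $g\in\mathcal C$ equals $\int e_\theta\,\sigma(d\theta)$ for a finite measure $\sigma$ on $\Theta=\{\theta:e_\theta\in\mathcal C\}$.*

*Proof.* The set $\mathcal B=\{g\in\mathcal C:\ell(g)=1\}$ is compact and convex. Let $g$ be an extreme point.

Both $T_Ig$, which is a mixture of translates of $g$, and $g-T_Ig$ belong to $\mathcal C$. Hence $T_Ig$ is a multiple of $g$. If $I$ is an open interval shrinking to $u\in\operatorname{supp}\nu$, then $T_Ig/\nu(I)\to g(\cdot-u)$. So $g(\cdot-u)=\chi(u)g$ for some $\chi(u)>0$.

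The points $u$ with this property form a closed subgroup, which must be $\mathbb T$. The function $\chi(u)=\ell(g(\cdot-u))$ is continuous and multiplicative, so $\chi(u)=e^{\theta u}$ for some $\theta$. Then $g/e_\theta$ is translation invariant, so $g$ is a multiple of $e_\theta$ and $\theta\in\Theta$.

The set $\Theta\subset[0,\log\Lambda]$ is compact. The probability mixtures of $e_\theta/\ell(e_\theta)$, $\theta\in\Theta$, therefore form a compact convex set. By the Krein–Milman theorem it contains $\mathcal B$. Finally, a monotone function that agrees almost everywhere with a continuous function agrees with it everywhere. ∎

Suppose that $f>0$ and $f|_{\mathbb T}\in\mathcal M$. A **profile** is a pointwise limit on $\mathbb T$ of $f(x_j+\cdot)/f(x_j)$, where $x_j\to\infty$ in $\mathbb T$. Every such sequence $(x_j)$ has a subsequence that generates a profile, and the convergence also holds in $L^1_{\rm loc}$.

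## 3. Proof of Theorem 2

Let $\mathbb T$ be the closed group generated by the supports of $F$ and $G$. After rescaling, $\mathbb T$ is $\mathbb R$ or $\mathbb Z$. Let $X_1,X_2$ be independent with law $F$. For $K>0$ define
$$M_K(x)=\mathbb P(X_1+X_2>x,\ X_1>K,\ X_2>K)=\int_{u>K}f\big(K\vee(x-u)\big)\,F(du).$$

### Step 1. An approximate equation for $f$

The ratios $f/\overline G$ and $\overline{F*G}/f$ are bounded on $\mathbb R$. Also $\overline{F*G}(x)\ge\overline G(1)f(x-1)$. Hence $b>0$, and there is $\Lambda\ge1$ such that
$$f(x-1)\le\Lambda f(x),\qquad \overline{F*F}(x)\le\Lambda f(x)\qquad(x\in\mathbb R).\tag{2}$$

For $x\ge2K$ and any two laws $F,G$, we have the standard decomposition
$$\overline{F*G}(x)=\int_{u\le K}f(x-u)\,G(du)+\int_{u\le K}\overline G(x-u)\,F(du)+\int_{u>K}\overline G\big(K\vee(x-u)\big)\,F(du).\tag{3}$$
In particular,
$$\overline{F*F}(x)=2\int_{u\le K}f(x-u)\,F(du)+M_K(x).\tag{4}$$

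Replace $\overline G$ by $cf$ in the last two terms of (3). By (2) and (4), the error is at most $\Lambda f(x)\sup_{y\ge K}|\overline G(y)/f(y)-c|$. Put
$$\nu=\frac{G+cF}{b},\qquad \beta=\frac cb,\qquad \hat\nu(\theta)=\int e^{\theta u}\,\nu(du).$$
We obtain numbers $\delta_K\downarrow0$ such that
$$\Big|f(x)-\int_{u\le K}f(x-u)\,\nu(du)-\beta M_K(x)\Big|\le\delta_Kf(x)\qquad(x\ge2K).\tag{5}$$

### Step 2. Profiles are mixtures of exponentials

**Lemma 6.** *Every profile equals $\int e_\theta\,\sigma(d\theta)$ for a probability measure $\sigma$ on $D=\{\theta\ge0:\hat\nu(\theta)\le1\}$.*

*Proof.* For $z\in\mathbb T$ write $f_z=f(z+\cdot)\in\mathcal M$. Let $\mathcal C_r$ be the closed convex cone generated by $\{f_z:z\ge r\}$. It contains $\int f_z\,\mu(dz)$ for every finite measure $\mu$ on $\mathbb T\cap[r,\infty)$. The cone $\mathcal C=\bigcap_r\mathcal C_r$ is closed, convex and translation invariant, and it contains every profile. We check the remaining hypothesis of Lemma 5.

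Fix a bounded interval $I$, numbers $r,\varepsilon>0$, and an integer $J\ge1$. Take an integer $N\ge2\Lambda/\varepsilon$. Choose $k_1<\dots<k_{N+1}$ with
$$k_1\ge r\vee\sup I,\qquad \delta_{k_1}\le\varepsilon,\qquad f(k_{i+1})\le f(k_i)/2 .$$
For every $z$,
$$\sum_{i=1}^Nf(k_i)f(z-k_i)\le2\sum_{i=1}^NF(k_i,k_{i+1}]\,f(z-k_i)\le2\,\overline{F*F}(z)\le2\Lambda f(z).$$
So there is $K=K(z)\in\{k_1,\dots,k_N\}$ with $f(K)f(z-K)\le\varepsilon f(z)$.

Let $z\ge z_0:=2k_N+J$ and $|y|\le J$. Then
$$0\le M_K(z+y)-\int_{(K,\,z-K-J]}f_{z-u}(y)\,F(du)\le f(K)f(z-K-J)\le\varepsilon\Lambda^Jf(z).$$
Define
$$h_z=\int_{(-\infty,K]\setminus I}f_{z-u}\,\nu(du)+\beta\int_{(K,\,z-K-J]}f_{z-u}\,F(du).$$
In both integrals $z-u\ge r$, so $h_z\in\mathcal C_r$. Applying (5) at $x=z+y$ gives
$$\sup_{|y|\le J}\big|f_z-T_If_z-h_z\big|(y)\le(1+\beta)\Lambda^J\varepsilon\,\ell(f_z).$$

Every $g\in\mathcal C$ is a limit of finite non-negative combinations of the $f_z$ with $z\ge z_0$. Since $\ell$ and $T_I$ are linear and continuous,
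$$\inf_{h\in\mathcal C_r}\int_{[-J,J]}|g-T_Ig-h|\le(2J+1)(1+\beta)\Lambda^J\varepsilon\,\ell(g).$$
Let $\varepsilon\to0$. As $J$ is arbitrary and $\mathcal C_r$ is closed, $g-T_Ig\in\mathcal C_r$. As $r$ is arbitrary, $g-T_Ig\in\mathcal C$.

Thus Lemma 5 applies. If $e_\theta\in\mathcal C$, then $e_\theta-T_Ie_\theta\ge0$ for all bounded $I$, so $\hat\nu(\theta)\le1$. A profile equals 1 at the origin, so its mixing measure has mass 1. ∎

Profiles exist, so $D\neq\emptyset$. The function $\hat\nu$ is lower semicontinuous, is strictly convex where finite, and tends to infinity as $\theta\to\infty$. Hence
$$D=[\gamma_0,\gamma],\qquad \hat\nu<1\ \text{ on }(\gamma_0,\gamma).$$
This defines $\gamma$. Since $\nu\ge\beta F$, we have $\varphi(\gamma)<\infty$.

### Step 3. There are no large rises

In this step, points and intervals are taken in $\mathbb T$.

**Lemma 7.** *Let $\gamma_0<\eta<\gamma$ and $a(x)=e^{\eta x}f(x)$. Then $\sup_{0\le x\le y}a(y)/a(x)<\infty$.*

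*Proof.* Since $f(x)\le\varphi(\gamma)e^{-\gamma x}$, the function $a$ is bounded and tends to zero at infinity. Suppose that the supremum is infinite.

**Choice of a record rise.** For $t\ge1$ put
$$R_t=\sup\{a(y)/a(x):0\le x\le t,\ y\ge x\},\qquad\lambda=1+1/t .$$
Then $R_t<\infty$ and $R_t\to\infty$. Choose $x_0\in[0,t]$ and $n\ge x_0$ with $\lambda a(n)/a(x_0)\ge R_t$. Let $m$ minimise $a$ on $[x_0,n]$; the minimum exists because $a$ is lower semicontinuous. Put
$$L=n-m,\qquad R=a(n)/a(m)\ge R_t/\lambda .$$
Then
$$a(y)\le\lambda a(n)\qquad(y\ge x_0),\tag{6}$$
$$a(x)\ge a(m)/\lambda\qquad(0\le x\le n),\tag{7}$$
$$a(y)\le\lambda R\,a(x)\qquad(0\le x\le n,\ y\ge x).\tag{8}$$
Indeed, (6) follows from $a(y)\le R_ta(x_0)$. For $x\le x_0$, (7) follows from $a(x)\ge a(n)/R_t$, and (8) from $R_t\le\lambda R$. For $x\in[x_0,n]$, both follow from $a(x)\ge a(m)$ and (6).

As $t\to\infty$ we have $R\to\infty$. Also $L\to\infty$, because $R\le e^{\eta L}$, and $m\to\infty$, because $a(m)\le(\sup a)/R$.

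Fix $\varepsilon\in(0,1)$ and positive integers $K,J$, and take $t$ large. Equations (5)–(7) give
$$\beta\frac{M_K(n)}{f(n)}\ge1-\lambda\hat\nu(\eta)-\delta_K,\qquad
\beta\frac{M_K(m)}{f(m)}\le1-\frac1\lambda\int_{|u|\le K}e^{\eta u}\,\nu(du)+\delta_K .\tag{9}$$
We shall show that the first ratio is at most about half the second.

**The set of tops.** Define
$$A=\{y\in[L,n]:a(y)>\varepsilon R\,a(y-L)\},\qquad \rho=f(n)/f(m)=Re^{-\eta L}.$$
By (8) and the definition of $A$,
$$f(y)\le\lambda\rho f(y-L)\quad(y\in A),\qquad f(y)\le\varepsilon\rho f(y-L)\quad(y\in[L,n]\setminus A).\tag{10}$$
Put $C_0=2/(1-e^{-\eta})$. For all large $t$:

- **(A1)** $f(y)\le C_0e^{-\eta j}F(y-j,y-j+1]$ for all $y\in A$ and $j\in\{0,J\}$.
- **(A2)** $y-L>K$ for all $y\in A$.
- **(A3)** There are no $y,y'\in A$ with $y-L<y'\le y-L+J$.

To prove (A1), note that (8) gives $a(z)\le(\lambda/\varepsilon)a(y)$ whenever $y\in A$ and $z\ge y-L$. Suppose (A1) fails at points $y_t\in A$ along a sequence $t\to\infty$. Then $y_t\ge L\to\infty$, and a subsequence generates a profile $g$ for which $e^{\eta z}g(z)$ is bounded on all of $\mathbb T$. By Lemma 6, $g=e_\eta$. Along this subsequence,
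$$F(y_t-j,y_t-j+1]/f(y_t)\to e^{\eta j}(1-e^{-\eta}),$$
which is a contradiction.

Property (A2) holds because $a(y-L)\le(\sup a)/(\varepsilon R)\to0$, whereas $a\ge f(K)$ on $[0,K]$.

For (A3), such a pair would satisfy $a(y')\le e^{\eta J}a(y-L)$, since $f$ is non-increasing. Then
$$a(y)>\varepsilon Re^{-\eta J}a(y')>\varepsilon^2R^2e^{-\eta J}a(y'-L).$$
For large $t$ we have $0\le y'-L\le y\le n$, and this contradicts (8).

**Two block estimates.** Given a Borel set $S\subset\mathbb T$, pick one point $u_k$ in each non-empty set $S\cap(k,k+1]$, $k\in\mathbb Z$. By (2),
$$\int_Sf(x-u)\,F(du)\le\Lambda^2\sum_kf(u_k)f(x-u_k).\tag{11}$$
Suppose that $v_k=n-u_k$ for all $k$, or that $v_k=u_k-J$ for all $k$. Then no point lies in more than two of the intervals $(v_k,v_k+1]$. Hence
$$\sum_kf(m-v_k)\,F(v_k,v_k+1]\le2\,\overline{F*F}(m)\le2\Lambda f(m).\tag{12}$$

**Upper bound at $n$.** On the event defining $M_K(n)$, either one summand lies in $(K,L]$, or $X_1\in(L,m]$, or $X_1>m$ and $X_2>L$. By (6), $f(n-u)\le\lambda e^{\eta u}f(n)$ for $u\le L$. Also $f(m)f(L)=f(n)a(L)/R$. Therefore
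$$M_K(n)\le\Big(2\lambda\int_{u>K}e^{\eta u}F(du)+\frac{a(L)}R\Big)f(n)+\int_{(L,m]}f(n-u)\,F(du).\tag{13}$$
For $u\in(L,m]$, both $u$ and $n-u$ lie in $[L,n]$. Split this range, which may be empty, into three parts.

1. Where $n-u\notin A$, (10) bounds the integral by $\varepsilon\rho\,\overline{F*F}(m)\le\Lambda\varepsilon f(n)$.

2. Where $n-u\in A$ and $u\notin A$, use (11) and put $v_k=n-u_k$, so that $u_k-L=m-v_k$. By (10) and (A1),
$$f(u_k)f(v_k)\le\varepsilon\rho\,C_0\,f(m-v_k)\,F(v_k,v_k+1].$$
By (12), the integral is at most $2C_0\Lambda^3\varepsilon f(n)$.

3. On $B=\{u\in(L,m]:u\in A,\ n-u\in A\}$, (10) bounds the integral by $\lambda\rho Q$, where
$$Q=\int_Bf(m-u)\,F(du).$$

**Lower bound at $m$.** Each of the events
$$E_i=\{X_i\in B,\ X_1+X_2>m\},\qquad i=1,2,$$
has probability $Q$. On $E_1$ we have $X_1>L>K$, and $X_2>(n-X_1)-L>K$ by (A2). By symmetry, both events are contained in the event defining $M_K(m)$.

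On $E_1\cap E_2$, the points $y=n-X_1$ and $y'=X_2$ lie in $A$, and $y'>y-L$. By (A3), $X_1+X_2>m+J$. Apply (11), then (A1) with $j=J$, then (12) with $v_k=u_k-J$:
$$\mathbb P(E_1\cap E_2)\le\int_Bf(m+J-u)\,F(du)\le2C_0\Lambda^3e^{-\eta J}f(m).$$
Hence
$$2Q\le M_K(m)+2C_0\Lambda^3e^{-\eta J}f(m).$$

**Conclusion.** Substituting these bounds in (13) gives
$$\frac{M_K(n)}{f(n)}\le\frac\lambda2\,\frac{M_K(m)}{f(m)}+2\lambda\int_{u>K}e^{\eta u}F(du)+\frac{a(L)}R+C_1(\varepsilon+e^{-\eta J}),$$
where $C_1$ depends only on $\Lambda$ and $\eta$. Multiply by $\beta$ and use (9). Let $t\to\infty$, and then let $K,J\to\infty$ and $\varepsilon\to0$. The result is
$$1-\hat\nu(\eta)\le\tfrac12\big(1-\hat\nu(\eta)\big),$$
which contradicts $\hat\nu(\eta)<1$. ∎

### Step 4. End of the proof

Every profile equals $e_\gamma$. If $\gamma_0=\gamma$, this is Lemma 6. Otherwise let $\sigma$ be the mixing measure of a profile and let $\eta\in(\gamma_0,\gamma)$. By Lemma 7, $\int e^{(\eta-\theta)y}\sigma(d\theta)$ is bounded for $y\ge0$. So $\sigma[0,\eta)=0$, and we let $\eta\uparrow\gamma$.

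Thus $f(x+y)/f(x)\to e^{-\gamma y}$ for all $y\in\mathbb T$. When $\mathbb T=\mathbb Z$ this also holds along real $x$, because $f$ is constant between integers. In particular $F\in\mathcal L(\gamma)$.

Put $\Delta=(1-\hat\nu(\gamma))/\beta$. By (5) and dominated convergence,
$$\lim_{K\to\infty}\limsup_{x\to\infty}\big|M_K(x)/f(x)-\Delta\big|=0 .$$
So (4) gives $\overline{F*F}/f\to2\varphi(\gamma)+\Delta$.

The law $F_+$ of $X^+$ has the same functions $M_K$ and the same tail on $[0,\infty)$. Hence
$$\overline{F_+*F_+}/f\to2\,\mathbb Ee^{\gamma X^+}+\Delta .$$
Since $f(x)=e^{-(\gamma+o(1))x}$, the law $F_+$ has $\hat\gamma=\gamma$. Theorem FK now gives $\Delta=0$. Thus $F\in\mathcal S(\gamma)$ and $\hat\nu(\gamma)=1$, which is the stated formula for $b$. ∎

## 4. The recursion

Write $w(x)=\mathbb P(W>x)$ and $Z=X+YW$, and let $G$ be the law of $YW$. For $x\ge0$,
$$w(x)=\overline{F*G}(x)\ge pf(x),\qquad \overline G(x)=\mathbb E[w(x/Y);Y>0].\tag{14}$$

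**Lemma 8.** *Let $Y=\pm1$, and suppose that $p>0$ or that $F$ is unbounded above. Then $W\in\mathbb T_F$ almost surely.*

*Proof.* Almost surely, $Z^+\notin\mathbb T_F$ if and only if $W\notin\mathbb T_F$ and $Z>0$. By (1), therefore, $Z>0$ almost surely on $\{W\notin\mathbb T_F\}$. Suppose this event has positive probability, and let $W'$ have the conditional law of $W$ given it. Then $W'>0$ and $W'\stackrel d=X+YW'$.

If $p=1$, characteristic functions give $X=0$ almost surely, which is excluded. If $p<1$, then $X-W'>0$ almost surely, so $W'$ is bounded by independence. Hence $X$ is bounded above, and so $p>0$. But then $\operatorname{ess\,sup}W'\ge\operatorname{ess\,sup}X+\operatorname{ess\,sup}W'$, which contradicts $\mathbb P(X>0)>0$. ∎

### Proof of Theorem 1(a)

We use only $Y\le1$, $p=\mathbb P(Y=1)>0$, and the two properties
$$\mathbb E[f(x/Y);Y>0]\sim pf(x),\qquad G(\mathbb T_F)=1.\tag{15}$$
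For $Y=\pm1$ the first is trivial and the second follows from Lemma 8. Let $c_*$ and $c^*$ be the lower and upper limits of $w/f$. By (14) and (15),
$$pc_*\le\liminf\overline G/f\le\limsup\overline G/f\le pc^*.\tag{16}$$

*Necessity.* Suppose $w/f\to c<\infty$. Then $c\ge p>0$, $\overline G\sim pcf$ and $\overline{F*G}\sim cf$. Theorem 2 gives $F\in\mathcal S(\gamma)$ and
$$c=\mathbb Ee^{\gamma YW}+pc\,\varphi(\gamma).$$
The expectation is positive, so $p\varphi(\gamma)<1$.

*Sufficiency.* We include a proof that also covers arithmetic laws and Theorem 4. Let $F\in\mathcal S(\gamma)$ with $p\varphi(\gamma)<1$. By (4),
$$M_K(x)/f(x)\to2\int_{u>K}e^{\gamma u}F(du).\tag{17}$$
Choose $\varepsilon>0$ with $r=(p+\varepsilon)(\varphi(\gamma)+\varepsilon)<1$. By (15) and (17), we can choose $K$, and then $x_1\ge2K$ and $C$, so that
$$\mathbb E[f(y/Y);Y>0]\le(p+\varepsilon)f(y)\qquad(y\ge K),$$
and so that for $x\ge x_1$ we have $f(x-K)\le Cf(x)$ and
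$$\int_{u\le x-K}f(x-u)F(du)\le\int_{u\le K}f(x-u)F(du)+M_K(x)\le(\varphi(\gamma)+\varepsilon)f(x).$$

For $\delta>0$ let $\alpha_\delta=\sup_{x\ge0}(w(x)-\delta)^+/f(x)$. This is finite because $w(x)\to0$. For $y\ge K$, (14) gives $\overline G(y)\le\delta+\alpha_\delta(p+\varepsilon)f(y)$. So for $x\ge x_1$,
$$w(x)\le\int_{u\le x-K}\overline G(x-u)F(du)+f(x-K)\le\delta+(r\alpha_\delta+C)f(x).$$
Hence $\alpha_\delta\le\max\{1/f(x_1),\,C/(1-r)\}$ for every $\delta$, and so $c^*<\infty$.

The last term of (3) is therefore at most a fixed multiple of $M_K(x)$. Divide (3) by $f(x)$, let $x\to\infty$, and then let $K\to\infty$. By (15)–(17),
$$c_*\ge\mathbb Ee^{\gamma YW}+p\varphi(\gamma)c_*,\qquad c^*\le\mathbb Ee^{\gamma YW}+p\varphi(\gamma)c^*.$$
Thus $c_*=c^*=\mathbb Ee^{\gamma YW}/(1-p\varphi(\gamma))$. ∎

### Proof of Theorem 4

It suffices to verify the first part of (15), which is trivial if $\mathbb P(0<Y<1)=0$. So assume $\varphi(s)<\infty$ for some $s>0$.

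Either side of the claimed equivalence implies $f(x)f(y)\le Cf(x+y)$ for $x,y\ge0$. If $F\in\mathcal S(\gamma)$, use $f(x)f(y)\le\overline{F*F}(x+y)$. If $w=O(f)$, use $p^2f(x)f(y)\le f(x)\overline G(y)\le w(x+y)$.

So $-\log(f/C)$ is subadditive and locally bounded on $[0,\infty)$. By Fekete's lemma, $-x^{-1}\log f(x)$ has a finite limit, and this limit is at least $s$. Hence $f(x/y)/f(x)\to0$ for $0<y<1$. Dominated convergence gives (15). ∎

### Proof of Theorem 1(b)

Since $(X-W)^+=(X^+-W)^+$, we may assume $X\ge0$. For $x\ge0$ we have $w(x)=\mathbb Ef(x+W)$. Sufficiency follows from Lemma 8 and bounded convergence.

For necessity, note that $W$ is unbounded, so $\mathbb P(W=0)=\mathbb P(X\le W)>0$. Let $S$ be the support of $W$. By (1),
$$x\in\operatorname{supp}F,\quad s\in S,\quad x\ge s\quad\Longrightarrow\quad x-s\in S.\tag{18}$$
In particular $\operatorname{supp}F\subset S\subset\mathbb T_F$. Suppose $w/f\to c$. Then $c\ge\mathbb P(W=0)$.

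*Case $c>\mathbb P(W=0)$.* Rescale so that $\mathbb T=\mathbb T_F$ is $\mathbb R$ or $\mathbb Z$. Choose $h>0$ with $\mathbb P(W<h)<c$. Since
$$w(x)/f(x)\le\mathbb P(W<h)+f(x+h)/f(x),$$
we have $\liminf f(x+h)/f(x)>0$. So $f|_{\mathbb T}\in\mathcal M$ for some $\Lambda$.

Let $\nu$ be $c^{-1}$ times the law of $-W$, and let $\mathcal C=\{g\in\mathcal M:g=T_{\mathbb R}g\}$. By Helly's theorem and dominated convergence, this translation-invariant convex cone is closed and contains every profile. For $g\in\mathcal C$ we have $g-T_Ig=T_{\mathbb R\setminus I}\,g\in\mathcal C$. So Lemma 5 applies.

If $e_\theta\in\mathcal C$, then $\mathbb Ee^{-\theta W}=c$, and this equation has at most one root $\gamma$. Thus all profiles equal $e_\gamma$, and $F\in\mathcal L(\gamma)$.

*Case $c=\mathbb P(W=0)$.* Now $f(x+y)/f(x)\to0$ whenever $\mathbb P(0<W\le y)>0$. Put $s_0=\inf(S\setminus\{0\})$. If $s_0=0$, then $F\in\mathcal L(\infty)$.

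Let $s_0>0$. By (18), distinct points of $\operatorname{supp}F$ are at least $s_0$ apart. List them as $x_1<x_2<\cdots$ and put $d_k=x_{k+1}-x_k$. The function $f$ is constant on $[x_k,x_{k+1})$, while $f(x+y)/f(x)\to0$ for every $y>s_0$. Hence $d_k\to s_0$.

Let $s\in S$ with $s>s_0$. For large $k$, two applications of (18) give $s-d_k=x_k-(x_{k+1}-s)\in S$. Since $S$ is closed, $s-s_0\in S$. Iterating, and using $S\cap(0,s_0)=\emptyset$, we get $S\subset s_0\mathbb Z$.

So $s_0$ is an atom of $W$, and $\mathbb T_F=s_0\mathbb Z$. Hence $f(x+s_0)/f(x)\to0$ and $F\in\mathcal L(\infty)$. ∎

### Proof of Theorem 3

First suppose that $e^{\kappa x}w(x)\to C\in[0,\infty)$. Put $\psi(s)=\mathbb Ee^{sW}$. Then $(\kappa-s)\psi(s)\to\kappa C$ as $s\uparrow\kappa$. For $0<s<\kappa$, take expectations in $e^{sZ^+}=e^{sZ}+(1-e^{sZ})^+$. This shows that $\varphi(s)<\infty$ and
$$\psi(s)\big(1-p\varphi(s)\big)=H(s):=(1-p)\varphi(s)\psi(-s)+\mathbb E(1-e^{sZ})^+ .$$
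Thus $p\varphi(\kappa)\le1$ and $H(s)\to H(\kappa)<\infty$.

Moreover $H(\kappa)>0$. This is clear for $p<1$. For $p=1$, $H(\kappa)=0$ would give $W\stackrel d=X+W$, and hence $X=0$. Therefore
$$\frac{1-p\varphi(s)}{\kappa-s}\to\frac{H(\kappa)}{\kappa C}\in(0,\infty]\qquad(s\uparrow\kappa).$$
The left side has a finite limit exactly when $p\varphi(\kappa)=1$ and $\mathbb EXe^{\kappa X}<\infty$, and that limit is $p\,\mathbb EXe^{\kappa X}$. So $C>0$ exactly under these two conditions, and $C$ then has the stated value.

If $C>0$, then $F$ is non-arithmetic. Otherwise Lemma 8 would make $w$ constant between lattice points, and $e^{\kappa x}w(x)$ could not have a positive limit.

It remains to show that the three conditions imply that a finite limit exists. As in [11], we use Goldie's theorem [7, Theorem 2.3], in the following form. Let $M,V\ge0$ be independent, with $\mathbb EM^\kappa=1$, $\mathbb EM^\kappa\log^+M<\infty$, and $\log M$ non-arithmetic given $M>0$. If
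$$\int_0^\infty|\mathbb P(V>t)-\mathbb P(MV>t)|\,t^{\kappa-1}dt<\infty,$$
then $t^\kappa\mathbb P(V>t)$ has a finite limit.

Take $M=e^X\mathbf 1_{\{Y=1\}}$ and $V=e^W$. For $t\ge1$, the difference in the integrand equals $(1-p)\mathbb P(X-W>\log t)\le f(\log t)$. The integral is finite because $\varphi(\kappa)<\infty$. ∎
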